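# The Trace Formula for Billiards with Discontinuous and Rough Mixed Boundary Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract**

The semiclassical trace formula is proved for Sinai billiards with a mixed boundary condition that varies along the boundary. The boundary function may be any function of finite $p$-variation, $p<2$, that is bounded away from zero. The error is uniform in its strength, from the Neumann to the Dirichlet limit. Two new explicit terms appear. Every jump contributes to the smooth part of the spectrum at the same order as the curvature, and a periodic orbit that is reflected at jumps carries an average of boundary phases with Gaussian weights. The condition $p<2$ is sharp: both parts of the formula fail for suitable Hölder continuous functions of exponent $1/2$. The smooth part is also derived for smooth billiards of arbitrary shape.

## 1 Introduction and Statement of the Main Results

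The rays in a billiard do not depend on the boundary condition, but the waves do. We consider a two-dimensional domain $\Omega$ with the mixed (Robin) condition on its boundary $\Sigma$,

$$(\Delta+k^2)\psi=0\ \text{ in }\Omega,\qquad \kappa(x)\psi+\partial_{\hat n}\psi=0\ \text{ on }\Sigma . \tag{1}$$

Here $x$ is the arc length and the normal points out of $\Omega$. For bounded measurable $\kappa\ge0$ the problem is defined by the form $\int_\Omega|\nabla\psi|^2+\int_\Sigma\kappa|\psi|^2$. We denote its wave numbers by $k_n(\kappa)$ and its spectral staircase by $N(k;\kappa)$.

Sieber, Primack, Smilansky, Ussishkin and Schanz [1] developed the semiclassical theory of (1) with $k$ and $\kappa/k$ as independent parameters, extending work of Balian and Bloch [2]. They found the perimeter and curvature terms for constant $\kappa$, a right-angle corner term, and a phase $2\arctan(k\cos\vartheta/\kappa)$ for each reflection of a periodic orbit at the angle of incidence $\vartheta$. They admit piecewise constant $\kappa$, but do not compute the effect of the jumps, and their derivation has no error estimates.

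Rigorous trace formulas are known when $\kappa$ is smooth and independent of $k$, so that the leading terms are those of the Neumann problem [3, 4, 5]. For $\kappa$ of order $k$, Frank and Geisinger [6] obtained the area and perimeter terms of eigenvalue sums with a continuous boundary function. Baur and Larson [7] recently obtained these two terms for the unsmoothed staircase of cuboids with constant $\kappa$. Rough or discontinuous conditions that do not scale with $k$ were studied in [8, 9, 10]. For $\kappa$ of order $k$ we know of no proof that reaches the order $k^0$ of the staircase, at which the curvature and the isolated orbits appear. Here we derive the formula to this order and determine how rough $\kappa$ may be.

We write

$$\kappa(x)=b\,\beta(x),\qquad 0<\inf\beta\le\sup\beta<\infty , \tag{2}$$

where $\beta$ is fixed and $b\in(0,\infty)$ is arbitrary. We assume that on each component of $\Sigma$

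$$\operatorname{var}_p\beta=\sup_{x_1<x_2<\dots}\Big(\sum_i|\beta(x_{i+1})-\beta(x_i)|^p\Big)^{1/p}<\infty\quad\text{for some }1\le p<2 . \tag{3}$$

This class contains all functions of bounded variation and all Hölder functions of exponent $a>1/2$. The limits $\beta(x\pm)$ exist everywhere, but the jumps may be dense.

Let $\sinh u(x)=\kappa(x)/k$, and let $R(x)$ be the radius of curvature, negative on dispersing arcs. The smooth part of the staircase is

$$\bar N(k;\kappa)=\frac{|\Omega|k^2}{4\pi}+\frac{k}{4\pi}\int_\Sigma(2e^{-u}-1)\,dx+\frac1{12\pi}\int_\Sigma\Big(1-\frac{3\tanh(u/2)}{\cosh u}\Big)\frac{dx}{R(x)}+\sum_xN_J\big(u(x-),u(x+)\big). \tag{4}$$

For constant $\kappa$ this is the formula of [1]. The last sum runs over the jumps, and

$$N_J(u_-,u_+)=\frac{F(2u_-)+F(2u_+)-2F(u_-+u_+)}{4\pi^2},\qquad F(w)=\int_0^w\frac{t\,dt}{\sinh t}. \tag{5}$$

Since $F$ is strictly concave, every jump lowers the staircase. As a check, $F(\infty)=\pi^2/4$ gives $N_J(0,\infty)=-1/16$, the known constant of a Neumann–Dirichlet junction [10, 11].

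For the oscillatory part, a *Sinai billiard* means a flat torus from which finitely many disjoint closed discs, of any radii, have been removed. Let $\gamma$ be an oriented periodic orbit, possibly repeated, with length $L_\gamma$, primitive length $L_\gamma^\#$ and monodromy matrix $M_\gamma$. Suppose it is reflected at $x_1,\dots,x_n$, $n=n_\gamma$, with angles $|\vartheta_j|<\pi/2$. The Hessian $G_\gamma$ of the length with respect to these points is positive definite. We define

$$\mathcal R_\gamma=\sum_{\sigma\in\{+,-\}^n}W_\gamma(\sigma)\exp\Big[2i\sum_{j=1}^n\arctan\frac{k\cos\vartheta_j}{\kappa_j^{\sigma_j}}\Big],\qquad \kappa_j^\pm=\kappa(x_j\pm), \tag{6}$$

$$W_\gamma(\sigma)=\frac{\sqrt{\det G_\gamma}}{(2\pi)^{n/2}}\int_{\sigma_j\xi_j>0\ \forall j}e^{-\xi\cdot G_\gamma\xi/2}\,d^n\xi . \tag{7}$$

The weights add up to one. If $\kappa$ is continuous at the reflection points, $\mathcal R_\gamma$ is the phase factor of [1].

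**Result 1 (trace formula).** *Consider a Sinai billiard and assume (2) and (3). Let $\rho$ be real, with $\hat\rho(t)=\int\rho(z)e^{-izt}dz$ in $C_0^\infty(\mathbb R)$. Suppose that no periodic orbit with length in $\operatorname{supp}\hat\rho$ is tangent to a disc. Then, as $k\to\infty$, uniformly in $0<b<\infty$,*

$$\int_0^\infty\rho(k-z)\,[N-\bar N](z;\kappa)\,dz=\frac1\pi\operatorname{Im}\sum_\gamma\frac{L^\#_\gamma}{L_\gamma}\,\frac{(-1)^{n_\gamma}\mathcal R_\gamma\,\hat\rho(L_\gamma)\,e^{ikL_\gamma}}{\sqrt{|2-\operatorname{Tr}M_\gamma|}}+o(1). \tag{8}$$

*If $\beta\in C^a$ with $1/2<a<1$, and $b\ge k$, the error is $O(k^{1/2-a+\epsilon})$ for every $\epsilon>0$.*

The hypothesis on $\hat\rho$ excludes a discrete set of lengths. This set includes the lengths of the bouncing ball families, since these are bounded by tangent orbits.

**Result 2 (sharpness).** *In every Sinai billiard, with $b=k$:*

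*(a) There is a $\beta\in C^{1/2}$ for which (8) fails whenever $\hat\rho$ is supported close to $0$ and $\hat\rho(0)\ne0$.*

*(b) For each $1/2\le a<1$ there are $\beta\in C^a$ and $\rho$ such that $\operatorname{supp}\hat\rho$ contains neither $0$ nor the length of a periodic orbit, and yet the left side of (8) is not $o(k^{1/2-a})$.*

Functions in $C^{1/2}$ have finite 2-variation. Thus neither the range of $p$ nor the exponent $1/2-a$ can be improved.

For other shapes we define the smooth part as in [1], through the Green function at imaginary wave number $k=is$. Put $\lambda_0=\sqrt{\xi^2+s^2}$ and $\kappa(x\pm)=s\cos\omega_\pm$, and let

$$I=\log\Big(1+\frac{\kappa(x)}{\lambda_0}\Big)-\frac{s^2}{2R(x)\lambda_0^2}\Big(\frac1{\lambda_0+\kappa(x)}-\frac1{\lambda_0}\Big),\qquad J=\frac14\int_0^\infty\frac{(\cosh\omega_-\tau-\cosh\omega_+\tau)^2}{\tau\sinh\pi\tau\,\cosh^2(\pi\tau/2)}\,d\tau . \tag{9}$$

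**Result 3 (general shapes).** *For every bounded planar domain with smooth boundary, under (2) and (3), as $s\to+\infty$ and uniformly in $b$,*

$$\sum_n\Big[\frac1{k_n(\kappa)^2+s^2}-\frac1{k_n(0)^2+s^2}\Big]=\frac1{2s}\Big[\int_\Sigma dx\int\frac{d\xi}{2\pi}\,\partial_sI+\sum_x\partial_sJ\Big]+o(s^{-2}). \tag{10}$$

*The continuation of the explicit terms to $s=-ik$ gives (4).*

The main difficulty is that a rough boundary function scatters into all directions. Every closed polygon with corners on $\Sigma$ then contributes to the trace, and stationary phase does not apply. We smooth $\beta$ one dyadic scale at a time and use the dispersing geometry to bound the effect of each step.

Several tools are borrowed: the multiple scattering (KKR) expansion and its cancellation of ghost orbits [12, 13], the Kac–Akhiezer formula [14], commutator bounds of Szegő type [15], and weighted estimates for inverse operators [16]. The role of (3) is familiar from Young's theory of integration [17]. Fresnel integrals over orthants, like those behind (7), also occur for orbits that graze the corners of polygons [18].

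Section 2 sets up the scattering approach. Sections 3 and 4 treat the smooth and the oscillatory part, and section 5 proves Result 2. Two integrals are dealt with in the appendices.

## 2 The Scattering Approach for a Variable Boundary Condition

After rescaling $b$ we may assume that $V=\beta-1$ satisfies $|V|\le q<1$. The wave number $z$ is real, with $|z-k|\le k^{1/10}$, and $\langle f\rangle$ is the integral of $\rho(k-z)f(z)$ over this interval. All estimates are uniform in $z$ and $b$.

A quantity is *negligible* if it is $O(k^{-j})$ for every $j$. Such terms will be dropped. We write $X\lessapprox Y$ if $X\le C_\epsilon k^\epsilon Y$ for every $\epsilon>0$. A standard consequence of (3) is

$$\int|\beta(x+t)-\beta(x)|^p\,dx\le C|t|\,(\operatorname{var}_p\beta)^p, \tag{11}$$

and the same inequality holds with $2$ in place of $p$.

### 2.1 The single disc

For a disc of radius $R$ define the even functions

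$$h(\nu)=e^{i\pi\nu/2}H^+_\nu(zR),\qquad\lambda(\nu)=-z\,H_\nu^{+\prime}(zR)/H_\nu^+(zR). \tag{12}$$

A function of $\nu$ acts on functions of an angle as a Fourier multiplier, with $\nu=l\in\mathbb Z$. Functions of the angle act by multiplication. Thus $\lambda$ maps the boundary value of an outgoing wave to its normal derivative. Nicholson's formula gives $\operatorname{Re}\lambda>0$, and the Wronskian gives $\operatorname{Im}\lambda=-2/(\pi R|h|^2)$.

Let $d=k^{1/3}+\big||\nu|-kR\big|$. The uniform expansions of the Hankel functions [19] hold in complex neighbourhoods and may be differentiated. They give

$$|\lambda|\asymp\sqrt{d(d+k)},\qquad|\partial_\nu^j\lambda|\le C_j|\lambda|d^{-j},\qquad|\partial_z^j\lambda|\le C_j|\lambda|k^{-j/3}, \tag{13}$$

and, for $|\nu|\le2kR$ and $j\ge2$,

$$\begin{gathered}\partial_\nu\log h=i\arcsin\frac{\nu}{zR}+O(d^{-1}),\qquad\partial_z\log h=i\sqrt{R^2-\nu^2/z^2}+O(d^{-1}),\\ |\partial_\nu^j\log h|+|\partial_z^j\log h|\le C_j(kd)^{-1/2}d^{2-j}.\end{gathered} \tag{14}$$

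The branches are continued through $\operatorname{Im}\nu^2<0$. For $|\nu|>kR+k^{1/3+\epsilon}$ the function $1/h$ is negligible and decays exponentially.

An incident wave $\int g(\theta)e^{iz\vec r\cdot\hat\theta}d\theta$ produces a scattered wave $\pi\sum_l(Tg)_l\,i^lH_l^+(z|\vec r|)e^{il\phi}$. Let $P=(-1)^l$. By (1) and the Wronskian, the boundary value $\psi$ of the total wave satisfies $(\lambda+\kappa)\psi=-(4i/R)h^{-1}Pg$. Hence the exact scattering matrix is

$$S=1+T=-\Big[\frac{\bar h}{h}+\frac{4i}{\pi R}\,h^{-1}(\lambda+\kappa)^{-1}h^{-1}\Big]P . \tag{15}$$

We expand about the constant $b$ and put

$$m=\frac b{\lambda+b},\qquad A=\frac{2\sqrt{b/\pi R}}{h\,(\lambda+b)},\qquad B=(1+mV)^{-1}=\sum_{j\ge0}(-mV)^j . \tag{16}$$

Since $\operatorname{Re}\lambda>0$, we have $|m|\le1$ and $|A|\le1$. The series therefore converges like $q^j$ for all $b$, however rough $V$ is. From $(\lambda+\kappa)^{-1}=Bm/b$ we get

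$$S=S_b+iAVBAP,\qquad S_b=-\frac{\bar h}{h}\,\frac{\bar\lambda+b}{\lambda+b}\,P,\qquad\delta S=iAB^tfBAP . \tag{17}$$

Here $\delta$ denotes the derivative in the direction $\delta\beta=f$, and $B^t=(1+Vm)^{-1}$ is the transpose of $B$.

**The kernel of $m$.** Define $d_0>0$ by $d_0(d_0+k)=b^2+k^{4/3}$. By (13), $d^j|\partial_\nu^jm|$ is $O(\sqrt{d_0/d})$ for $j\ge0$ and $O(\sqrt{d/d_0})$ for $j\ge1$. Decompose $m$ and $\partial_\nu m$ dyadically in $d$ and take Fourier transforms. Summing the pieces gives, for the convolution kernel,

$$|\check m(t)|\le Cd_0\min\{(d_0|t|)^{-1/2},(d_0|t|)^{-3/2}\},\qquad\text{so}\quad\int|t|\,|\check m(t)|^2dt\le C . \tag{18}$$

By (13) the kernel is also negligible for $|t|>k^{-1/4}$.

**$B$ is uniformly bounded on $L^\infty$.** Measure angles $X$ in units of $1/d_0$ from an arbitrary origin, and let $e(X)=(1+\epsilon|X|)^{-3/4}$. The kernel of $eme^{-1}-m$ is bounded by $C|X-Y|^{-3/2}|e(X)/e(Y)-1|$. By scaling, the $L^2$ operator norm of this majorant is $\epsilon^{1/2}$ times its value at $\epsilon=1$. That value is finite:

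- Where $1+|Y|\le2(1+|X|)$, the majorant is at most $C|X-Y|^{-3/2}\min(1,|X-Y|)$, an integrable convolution kernel.
- Elsewhere it is at most $Ce(X)e(Y)$, a Hilbert–Schmidt kernel.

For a fixed small $\epsilon$ we thus have $\|emVe^{-1}\|\le(1+q)/2$. So $\psi=Bg$ has $L^2$ norm at most $C\|g\|_\infty$ on every unit interval. Now use $\psi=g-mV\psi$ twice. By (18) the kernel is locally in $L^{4/3}$ and has summable tails, so Young's inequality improves $L^2$ to $L^4$ and then to $L^\infty$. With duality,

$$\|B\|_{L^\infty\to L^\infty}=\|B^t\|_{L^1\to L^1}\le C . \tag{19}$$

### 2.2 The multiple scattering expansion

Continue $N$ as an odd function of $z$, which changes $\rho*N$ negligibly. Along a path of boundary functions, first-order perturbation theory gives

$$\rho*\dot N=-\frac1\pi\,\rho*\int_\Sigma\dot\kappa(x)\operatorname{Im}\mathcal G(x,x;z+i0)\,dx ,$$

where $\mathcal G$ is the kernel of $(-\Delta-z^2)^{-1}$. This involves the wave propagator only for times in $\operatorname{supp}\hat\rho$. Unfold the torus and expand $\mathcal G$ in successive scatterings from single discs. By finite speed of propagation each passage to another disc takes at least the time $\ell_{\min}$, the smallest gap. Only finitely many terms contribute.

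The term without a passage is $\operatorname{Tr}\dot\kappa(\lambda+\kappa)^{-1}$. By (15), the terms with $n$ passages add up to $-\operatorname{Tr}\dot TE(TE)^{n-1}$. Here $E$ re-expands an outgoing wave about another centre, displaced by $\vec v$. By Graf's theorem,

$$E_{l'l}=\tfrac12i^{l-l'}H^+_{l-l'}(z|\vec v|)\,e^{i(l-l')\arg\vec v}.$$

Integration along the path from $0$ to $\kappa$ gives

$$\rho*[N(\cdot\,;\kappa)-N(\cdot\,;0)]=\sum_D\langle n_D\rangle+\frac1\pi\operatorname{Im}\sum_n\frac1n\big\langle\operatorname{Tr}(TE)^n\big\rangle\Big|_0^\kappa . \tag{20}$$

The trace includes the sum over all sequences of discs that close on the torus. The function $n_D(z)$ is the integral of $-\pi^{-1}\operatorname{Tr}[\dot\kappa\operatorname{Im}(\lambda+\kappa)^{-1}]$ for the disc $D$. It is the change of the total scattering phase of that disc.

We must justify the restriction to $|z-k|\le k^{1/10}$ uniformly in $b$. By monotonicity, $n_D$ lies between zero and its Dirichlet value. For $\operatorname{Im}z>0$ each of the other traces can be written with single-disc resolvents between cutoffs supported away from the discs. Self-adjointness and interior regularity bound it by a power of $|z|+1/\operatorname{Im}z$, independently of $\kappa$. The boundary values thus form a bounded set of tempered distributions, and the tails of $\rho$ contribute negligibly.

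Fix $\delta_0>0$ so small that the discs remain disjoint when their radii are enlarged by $2\delta_0$. Let $Q$ be a smooth function of the impact parameter $y=l/k$, equal to $1$ for $|y|\le R+\delta_0$ and to $0$ for $|y|\ge R+2\delta_0$.

We have $|T_{ll'}|\le C/|h(l)h(l')|$. By Debye's formula, $H^+_{l-l'}(z|\vec v|)/[H^+_l(zR)H^+_{l'}(zR')]$ is exponentially small in $|l|+|l'|$ once $|l|>k(R+\delta_0)$ or $|l'|>k(R'+\delta_0)$ (compare [13]). So $T$ may be replaced by $QTQ$. On the remaining modes, Sommerfeld's integral shows that $E$ is a multiplication operator,

$$E=\chi_{\vec v}(\theta)\,e^{iz\vec v\cdot\hat\theta}. \tag{21}$$

The cutoff $\chi_{\vec v}$ is supported in $\vec v\cdot\hat\theta>0$. It equals $1$ near the directions of all lines that lead from the first enlarged disc to the second.

## 3 The Smooth Part of the Spectral Density

We first raise $\kappa$ from $0$ to the constant $b$ and then switch on $V$. This gives

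$$n_D=-\frac1\pi\operatorname{Im}\Big[\int\frac{d\phi}{2\pi}\sum_l\log\Big(1+\frac{\kappa(\phi)}{\lambda(l)}\Big)+\mathcal D(V)\Big],\qquad\mathcal D(V)=\sum_{n\ge2}\frac{(-1)^{n-1}}n\operatorname{Tr}\big[(mV)^n-m^nV^n\big], \tag{22}$$

where the imaginary part of the sum over $l$ is taken term by term.

### 3.1 The perimeter and curvature terms

By (13) and Poisson summation, the sum over $l$ may be replaced by an integral over $\nu=R\xi$.

We move the contour away from the turning points. The function $\varphi(r)=H^+_\nu(zr)$ satisfies $\partial_r\operatorname{Im}(r\bar\varphi\varphi')=\operatorname{Im}(\nu^2)|\varphi|^2/r$, and its flux at infinity is positive. Hence $\lambda$ is holomorphic, with $\operatorname{Im}\lambda<0$, wherever $\operatorname{Im}\nu^2\le0$. We may therefore use a contour $\mathcal C$ that follows semicircles of radius $k/2$ below $\xi=z$ and above $\xi=-z$. On $\mathcal C$ Debye's expansion reads, with $s=-iz$,

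$$\lambda=\lambda_0+\frac{s^2}{2R\lambda_0^2}+O(|\lambda_0|^{-1}),\qquad\operatorname{Re}\lambda_0\ge0,\quad|\lambda_0|\asymp k+|\xi| . \tag{23}$$

The logarithm in (22) is thus $I+O(|\lambda_0|^{-2})$, with $R(x)=-R$. The substitution $\xi=z\sin t$ gives

$$\int_{-z}^z\arctan\frac{\sqrt{z^2-\xi^2}}\kappa\,d\xi=\pi ze^{-u},\qquad\operatorname{Im}\int_{\mathcal C}\frac{z^2\,d\xi}{\lambda_0^2(\lambda_0+\kappa)}=\frac{\pi\tanh(u/2)}{\cosh u},$$

where now $\sinh u=\kappa/z$. Up to $O(1/k)$, the first term of (22) is therefore

$$\int_{\partial D}\Big[\frac z{2\pi}(e^{-u}-1)-\frac{\tanh(u/2)}{4\pi R(x)\cosh u}\Big]dx . \tag{24}$$

These are the perimeter and curvature terms of (4), minus their Neumann values.

### 3.2 The jump term

**Reduction to commutators.** The expression $\operatorname{Tr}[(mV)^n-m^nV^n]$ is a linear combination of terms

$$\operatorname{Tr}\big([m,V]\,w_1\,[m,V]\,w_2\big), \tag{25}$$

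where the word $w_1w_2$ contains each of $m$ and $V$ exactly $n-2$ times. The moduli of the coefficients add up to at most $n^4$.

To see this, reorder $(mV)^n$. This produces at most $n^2$ terms $\pm\operatorname{Tr}([m,V]w)$. From each we may subtract

$$\frac1n\sum_{j=0}^{n-1}\operatorname{Tr}\big([m,V]\,m^jV^{n-1}m^{n-1-j}\big)=\frac1n\operatorname{Tr}\big([m^n,V]V^{n-1}\big)=0 .$$

Reordering $w$ into $m^jV^{n-1}m^{n-1-j}$ then produces the second commutator, in at most $n^2$ terms.

By (11) and (18), the Hilbert–Schmidt norm satisfies

$$\|[m,V]\|_{HS}^2=\iint|\check m(t)|^2|V(\phi+t)-V(\phi)|^2\,d\phi\,dt\le C(\operatorname{var}_2V)^2 . \tag{26}$$

Consequently the series for $\mathcal D$ converges uniformly, and $|\mathcal D|\le C\|[m,V]\|_{HS}^2$. If $\beta\in C^a$ with $a<1$ and $b\ge k$, the same integral gives $\mathcal D=O(k^{1-2a})$.

On sets of bounded variation norm, (25) and (26) also give

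$$|\mathcal D(V)-\mathcal D(V_0)|\le C\big(\|V-V_0\|_\infty+\operatorname{var}_2(V-V_0)\big). \tag{27}$$

**Step functions.** Let $V$ have finitely many steps. Up to a negligible error, all integration points in (25) lie within $nk^{-1/4}$ of one jump. Hence

$$\mathcal D(V)=\sum_xJ_k\big(\kappa(x-),\kappa(x+)\big)+o(1), \tag{28}$$

where $J_k$ is the same series for a single step on the line. It is symmetric in its arguments because $m$ is even.

The value of $\mathcal D$ does not depend on how $\kappa$ is split into $b$ and $V$. Indeed, it vanishes for constant $\kappa$, and its derivative along a path is the sum over $l$ of the $l$-th diagonal element of $\dot\kappa[(\lambda+\kappa)^{-1}-(\lambda(l)+\kappa)^{-1}]$. To find $J_k$ we may thus take $b=\kappa_+\ge\kappa_-$ and $\kappa=\kappa_-$ on an interval $\mathcal I$. Then $mV=\mu1_{\mathcal I}$, with $\mu=(\kappa_--\kappa_+)/(\lambda+\kappa_+)$.

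The Kac–Akhiezer formula [14] states that, for a Schwartz function $\mu$ with $\sup|\mu|<1$,

$$\sum_{n\ge2}\frac{(-1)^{n-1}}n\operatorname{Tr}\big[(\mu1_{\mathcal I})^n-\mu^n1_{\mathcal I}\big]\longrightarrow\int_0^\infty t\,\check g(t)\check g(-t)\,dt\qquad(|\mathcal I|\to\infty),$$

where $g=\log(1+\mu)$ and $\check g(t)=\int g\,e^{i\nu t}d\nu/2\pi$. It extends to our $\mu$ by cutting off large $|\nu|$, because both sides are continuous with respect to $\sup|\mu|$ and $\int|t||\check\mu|^2$. Each end of the interval contributes one half. By Parseval's identity,

$$J_k=\frac12\int_0^\infty t\,\check g(t)^2\,dt=\frac1{16\pi^2}\iint\Big(\frac{g(\nu)-g(\nu')}{\nu-\nu'}\Big)^2d\nu\,d\nu' . \tag{29}$$

The last integrand is holomorphic, so both contours may be moved to $\mathcal C$. There, replacing $\lambda$ by $\lambda_0$ changes $g$ by $O(|\lambda_0|^{-1})$ and $g'$ by $O(|\lambda_0|^{-2})$. The difference quotient of this change has $L^2$ norm $O(1/k)$, and that of $g$ has bounded $L^2$ norm. Hence $J_k$ differs by $O(1/k)$ from its value for $\lambda_0$. In appendix A we show that this value is $J$, and that $-\pi^{-1}\operatorname{Im}J=N_J$ at $s=-iz$.

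**General $\beta$.** Since $V$ has one-sided limits, sampling it on a suitable finite partition gives a step function $V_0$ with $\|V-V_0\|_\infty\le\epsilon$ and $\operatorname{var}_pV_0\le\operatorname{var}_pV$. Then $\operatorname{var}_2(V-V_0)\le C\epsilon^{1-p/2}$, so the right side of (27) is small.

By (18) and (29), $|J_k|\le C|\beta_+-\beta_-|^2$, and the gradient of $J_k$ in $\beta_\pm$ is $O(|\beta_+-\beta_-|)$. The sums over the jumps of $V$ and of $V_0$ therefore differ by $O(\epsilon^{2-p})$. Thus (28) holds under (3). Letting $J_k-J\to0$ term by term, we conclude that

$$\sum_Dn_D(z)=\bar N(z;\kappa)-\bar N(z;0)+o(1). \tag{30}$$

### 3.3 General billiard systems

Let $\Lambda$ be the Dirichlet-to-Neumann map of $-\Delta+s^2$ in a smooth domain, with $|\arg s|\le\pi/8$. It is a pseudodifferential operator with parameter [20]. The Riccati equation in normal coordinates gives the first two terms of its symbol, which are those of the osculating circle:

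$$\Lambda=\lambda_0-\frac{s^2}{2\lambda_0^2}\,\frac1{R(x)}+\lambda_0^{-1}O(1).$$

Here $O(1)$ refers to the operator norm. By Krein's formula the left side of (10) equals

$$\frac1{2s}\operatorname{Tr}\big[\big((\Lambda+\kappa)^{-1}-\Lambda^{-1}\big)\partial_s\Lambda\big].$$

First replace $\Lambda$ by $\lambda_0$ and put $m=b/(\lambda_0+b)$. The trace then consists of the contribution of the logarithm in $I$, plus $\partial_s\mathcal D$. The bound (18) holds with $d_0=|s|+b$, so section 3.2 gives $\mathcal D=\sum J+o(1)$.

The rest of the trace is the $s$-derivative of

$$\log\det\big[1+B(\lambda_0+b)^{-1}(\Lambda-\lambda_0)\big],$$

minus the same expression for $\kappa=0$. The operator added to $1$ has norm $O(1/|s|)$ and bounded trace norm. Up to $O(1/|s|)$ the logarithm is therefore

$$-\operatorname{Tr}\big[B\,s^2\lambda_0^{-2}(\lambda_0+b)^{-1}(2R)^{-1}\big].$$

In the series for $B$ we move all factors $V$ to the left. The error is at most $C\|[m,V]\|_{HS}\|s^2\lambda_0^{-3}\|_{HS}=O(|s|^{-1/2})$. What remains gives the curvature term of $I$.

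All errors are holomorphic and uniform in the sector, so Cauchy's estimate allows us to differentiate them. This proves (10). The continuation to $s=-ik$ is given by (24) and appendix A, which completes Result 3.

## 4 The Oscillatory Part of the Spectral Density

We write $T=\tilde S-Q$ with $\tilde S=Q+T$, and expand the traces in (20). Terms without a factor $\tilde S$ do not depend on $\kappa$ and cancel.

### 4.1 Propagation of wave packets

A pair $(\theta,y)$ describes an oriented line. Between all factors we insert smooth partitions of unity in $\theta$ and in $y$, with cells of size $r$, where $k^{-1/2}\le r\le k^{-\epsilon}$. By (21), the factor $E$ connects only cells that describe the same line up to $\lessapprox r$.

**Selection of lengths.** To a sequence of cells we assign its total flight length

$$L=\sum_j\vec v_j\cdot\hat\theta_j-\sum\sqrt{(R^2-y^2)_+}\ ,$$

where the second sum runs over the cells on both sides of each $\tilde S$. By (13), $\partial_z^jB=O(k^{-j/3})$. Together with (14), (17) and (21), this shows that each $z$-derivative of $e^{-izL}$ times the localized trace gains a factor $\lessapprox\sqrt r$.

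Expand this product in a Taylor series about $z=k$. If $L\notin\operatorname{supp}\hat\rho$, all moments of $\rho(k-z)e^{izL}$ vanish, and the average $\langle\cdot\rangle$ is negligible. This argument needs no regularity of $V$. In particular, we may add or omit any fixed set of terms with long itineraries.

**Ghost orbits.** We can now collect the factors $-Q$ into the flights:

$$\sum_n\frac1n\operatorname{Tr}(TE)^n\ \longrightarrow\ Z=\sum_n\frac1n\operatorname{Tr}(\tilde S\tilde E)^n,\qquad\tilde E=E-EQE+EQEQE-\dots \tag{31}$$

All sums are effectively finite. A term of $\tilde E$ is negligible unless some line meets its enlarged discs in the given order. Near a fixed line, $\tilde E$ is therefore the free flight with a factor $1-Q$ inserted for each enlarged disc on the way. It is negligible on lines that cross an intermediate disc.

**The law of reflection.** Suppose now that $V$ and $f$ are trigonometric polynomials of degree $\lessapprox kr$. Then $\tilde S$ connects $(\theta,y)$ with $(\theta',y')$ only if $|y'-y|\lessapprox r$ and one of the following holds.

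- *Passage:* $|y|>R$ and $|\theta'-\theta|\lessapprox r$.
- *Reflection:* $\theta'-\theta\equiv\pi+2\vartheta$, where $|\vartheta|\le\pi/2+o(1)$ and $|y-R\sin\vartheta|\lessapprox r$.

For $\delta S$ only reflections occur. Moreover, $A$ maps a point source on the boundary to outgoing lines that pass within $\lessapprox r$ of that point.

To prove this, cut the series for $B$ after $\log^2k$ terms. This shows that $|y'-y|\lessapprox r$, so all multipliers may be restricted to a window of width $r'=k^\epsilon r$ about $y$. If the window lies more than $r'$ outside $[-R,R]$, then $T$ is negligible and we have a passage.

Otherwise put $\vartheta_0=\arcsin(y/R)$, or $\pm\pi/2$ if $|y|>R$, and let

$$\zeta=\frac{r'}{\cos\vartheta_0+\sqrt{r'}} .$$

Across the window the arcsine in (14) varies by $O(\zeta)$. Both $1/d$ and $(kd)^{-1/4}$ are also $O(\zeta)$ there. Hence the $j$-th derivatives in $\nu$ of

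$$m,\qquad e^{i\nu\vartheta_0}A,\qquad e^{2i\nu\vartheta_0}S_bP$$

are $O(\zeta^j)$. By summation by parts, $m$, $A$ and $S_b$ shift the angle by $0$, $\vartheta_0$ and $\pi+2\vartheta_0$, with errors $\lessapprox\zeta$. Multiplication by $V$ or $f$ does not shift it. Finally, $\zeta\cos\vartheta_0+\zeta^2\le2r'$, which gives the stated accuracy of $R\sin\vartheta$. Grazing incidence is included in this argument.

**Stability.** Consider a chain of flights that obeys these rules and joins two boundary points $\vec c_0$ and $\vec c_{n+1}$. Let it be reflected by discs with centres $\vec c_1,\dots,\vec c_n$. Passages may be ignored. The rules say that the directions $\theta_0,\dots,\theta_n$, with $\theta_j-\theta_{j-1}=\pi+2\vartheta_j$, satisfy $|\nabla\Psi|\lessapprox r$, where

$$\Psi=\sum_{j=0}^n(\vec c_{j+1}-\vec c_j)\cdot\hat\theta_j-\sum_{j=1}^n2R_j\sin\frac{\theta_j-\theta_{j-1}}2 .$$

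With the flight lengths $\ell_j\ge\ell_{\min}-o(1)$, differentiation gives

$$-\xi\cdot\Psi''\xi=\sum_j\ell_j\xi_j^2+\frac12\sum_jR_j\cos\vartheta_j\,(\xi_j+\xi_{j-1})^2\ge\frac{\ell_{\min}}2|\xi|^2 . \tag{32}$$

The third derivatives of $\Psi$ are bounded. So two such chains whose directions differ by less than a fixed small constant differ by $\lessapprox r$. For given discs and endpoints, the initial and final values of $y$ therefore lie in a bounded number of intervals of length $\lessapprox r$.

The same identity holds for closed chains. It shows that periodic lengths form a discrete set, and that a closed chain near a periodic orbit lies within $\lessapprox r$ of it.

### 4.2 A dispersive estimate

For a fixed sequence of discs consider the operator

$$K=AP\,\tilde E\tilde S\tilde E\cdots\tilde S\tilde E\,A$$

from one boundary to another. We claim that its kernel satisfies

$$|K(\phi,\phi')|\lessapprox k^{1/2}, \tag{33}$$

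uniformly over all $V$ with $|V|\le q$ and a given bound on $\operatorname{var}_pV$.

First let $V$ and $f$ have degree $O(kr)$. The point source at either end has bounded Fourier coefficients. By section 4.1 only $\lessapprox kr$ of them contribute, and the operators in between are bounded on $L^2$. Hence

$$|K|\lessapprox kr,\qquad|\delta K|\lessapprox kr\,\|f\|_\infty . \tag{34}$$

For $k^{-\epsilon}<r\le1$ these bounds follow by keeping all $O(k)$ modes. If $K$ contains no factor $\tilde S$, then (34) with $r=k^{-1/2}$ is the claim.

We proceed by induction on the number of factors $\tilde S$. By (17), $\delta K$ is a sum of terms $iK'B^tfBK''$ with shorter chains $K'$ and $K''$. The induction hypothesis and (19) give, with no restriction on the degrees,

$$|\delta K|\lessapprox k\,\|f\|_1 . \tag{35}$$

We interpolate between (34) and (35). Let $V$ and $f$ again have degree $O(kr)$, and split $f$ into its parts with $|f|\le\tau$ and $|f|>\tau$. Apply to both parts a de la Vallée Poussin operator of degree $O(kr)$ that reproduces $f$. This operator is bounded on $L^1$ and on $L^\infty$. With $\tau=r^{-1/p}\|f\|_p$ we obtain

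$$|\delta K|\lessapprox kr\tau+k\tau^{1-p}\|f\|_p^p=2kr^{1-1/p}\|f\|_p . \tag{36}$$

Let $\beta_r$ be the convolution of $\beta$ with the positive Jackson kernel of degree about $kr$. This operation increases neither $\sup|V|$ nor the $p$-variation. By (11),

$$\|\beta-\beta_r\|_p\le C(kr)^{-1/p}. \tag{37}$$

Start from $r=k^{-1/2}$, where (34) gives (33), and double $r$ repeatedly. By (36) and (37), the linear passage from $\beta_r$ to $\beta_{2r}$ changes $K$ by

$$\lessapprox k^{1/2}(k^{1/2}r)^{1-2/p}\le k^{1/2}.$$

There are $O(\log k)$ steps until $r\asymp1$. By (35), the last step to $\beta$ costs $\lessapprox k^{1-1/p}\le k^{1/2}$. This proves (33).

### 4.3 Smoothing of the boundary function

By (17), (19) and (33),

$$\delta Z=\int f(\phi)Y(\phi)\,d\phi,\qquad Y(\phi)=i\sum(BKB^t)(\phi,\phi),\qquad|Y|\lessapprox k^{1/2}, \tag{38}$$

where the sum runs over the chains that close on the torus.

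Consider the step $f=\beta_{2r}-\beta_r$ with $r\le k^{-\epsilon}$. By section 4.1, the sequences of cells that contribute to $\langle\delta Z\rangle$ can accumulate, as $k\to\infty$, only at true periodic orbits with length in $\operatorname{supp}\hat\rho$. These orbits are not tangent, by hypothesis. By (32) the cells lie within $\lessapprox r$ of them.

We may therefore multiply $f$ by a smooth cutoff to a set $U_r$ of length $\lessapprox r$ around the reflection points. For larger $r$ we let $U_r$ be the whole boundary. Hölder's inequality and (37) give

$$|\langle\delta Z\rangle|\lessapprox k^{1/2}\|f\|_{L^1(U_r)}\lessapprox(k^{1/2}r)^{1-2/p}. \tag{39}$$

The last step to $\beta$ obeys the same bound with $r=1$.

Fix a small $\eta>0$ and put $r_0=k^{-1/2+\eta}$. Summing (39), we find that replacing $\beta$ by $\beta_{r_0}$ changes $\langle Z\rangle$ by $\lessapprox k^{\eta(1-2/p)}$. This tends to zero because $p<2$. For $\beta\in C^a$ we use $|f|\le C(kr)^{-a}$ instead, and the change is $\lessapprox k^{1/2-a}$.

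### 4.4 The contribution of a periodic orbit

With $\beta_{r_0}$ in place of $\beta$, only the cells within $\lessapprox r_0$ of the orbits $\gamma$ contribute to $\langle Z\rangle$. A disc that $\gamma$ merely passes enters either through $\tilde S=Q$ or through a factor $1-Q$ in $\tilde E$. These two terms add up to one. The cyclic permutations combine with $1/n$ to give $L_\gamma^\#/L_\gamma$. It remains to evaluate the localized trace $Z_\gamma=\operatorname{Tr}\prod_jS_jE_j$ over the $n$ true reflections.

With $U=|h|/h$, equation (15) reads

$$S=-U\Big[1+2i|\operatorname{Im}\lambda|^{1/2}(\lambda+\kappa)^{-1}|\operatorname{Im}\lambda|^{1/2}\Big]UP .$$

At the $j$-th reflection, $\lambda=-iz\cos\vartheta_j$ up to a relative error $\lessapprox r_0$. We insert this value into the series (16), (17). The bracket becomes multiplication by

$$e^{i\varphi_j(x)}=\frac{b\beta_{r_0}(x)+iz\cos\vartheta_j}{b\beta_{r_0}(x)-iz\cos\vartheta_j}.$$

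The localized product has trace norm $\lessapprox kr_0^2$, so the error is $\lessapprox kr_0^3$.

The function $e^{i\varphi_j}$ still has effective degree $\lessapprox kr_0$, so the localization persists. We may therefore use fixed cutoffs in $y$, and cutoffs of width $k^{-1/2+2\eta}$ about the points $x_j$.

By Debye's formula and stationary phase, $U$ has the kernel $\sqrt{zR\cos(\theta-\phi)/2\pi}\,e^{-izR\cos(\theta-\phi)}$. One more stationary phase integration gives for $UPEU$, with respect to arc length, the transfer kernel of Bogomolny [21],

$$\sqrt{\frac z{2\pi i}}\,\big|\partial_x\partial_{x'}\ell(x,x')\big|^{1/2}e^{iz\ell(x,x')}\,\big(1+O(1/k)\big),$$

where $\ell$ is the distance between the two points.

Now put $x=x_j+\xi_j/\sqrt z$ and expand the total length to second order. Hill's formula [22] states that $\det G_\gamma=|2-\operatorname{Tr}M_\gamma|\prod_j|\partial_x\partial_{x'}\ell_j|$. We obtain

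$$Z_\gamma=\frac{(-1)^ne^{izL_\gamma}}{\sqrt{|2-\operatorname{Tr}M_\gamma|}}\ \frac{\sqrt{\det G_\gamma}}{(2\pi i)^{n/2}}\int e^{i\xi\cdot G_\gamma\xi/2}\prod_jf_j(\xi_j)\,d^n\xi+O(k^{-1/2+C\eta}). \tag{40}$$

Here $f_j(\xi)=\chi(k^{-2\eta}\xi)\exp[i\varphi_j(x_j+\xi/\sqrt z)]$, with $\chi\in C_0^\infty$ equal to $1$ near $0$. If all discs are oriented counterclockwise, then

$$\xi\cdot G_\gamma\xi=\sum_j\frac{(\xi_j\cos\vartheta_j+\xi_{j+1}\cos\vartheta_{j+1})^2}{\ell_j}+\sum_j\frac{2\cos\vartheta_j}{R_j}\,\xi_j^2 . \tag{41}$$

The functions $f_j$ have bounded $p$-variation, uniformly in $b$ and $k$. The smoothing length $1/(kr_0)$ is much smaller than $z^{-1/2}$, so $\beta_{r_0}(x_j+\xi/\sqrt z)\to\beta(x_j\pm)$ for $\pm\xi>0$. Along any sequence for which $b/k$ converges in $[0,\infty]$, appendix B then shows that the normalized integral in (40) is $\mathcal R_\gamma+o(1)$. By compactness this is uniform in $b$.

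If $\beta\in C^a$, we simply replace $\varphi_j$ by its value for $\beta(x_j)$. The error is $O(k^{-a/2+C\eta})$, and $a/2>a-1/2$.

For $\kappa=0$, formula (8) is classical [3, 4, 5]. It holds with $u=0$, $\mathcal R_\gamma=(-1)^{n_\gamma}$ and error $O(1/k)$. We add it to (20). Its orbit terms cancel those of $Z$ at $\kappa=0$, which are the limit $b\to0$ of (40). Together with (30) and (39), this proves Result 1.

## 5 Failure of the Trace Formula at the Threshold

In this section $b=k$ and $|V|\le1/2$, and $V$ vanishes on all discs but one.

### 5.1 The smooth part

Take $V=\epsilon\sum_jN_j^{-1/2}\cos N_j\phi$ with $N_j=2^{j^2}$. Its $C^{1/2}$ norm is $O(\epsilon)$. By (25) and (26), uniformly in $k$,

$$\mathcal D=\frac{\epsilon^2}8\sum_j\frac1{N_j}\sum_l\big[m(l+N_j)-m(l)\big]^2+O(\epsilon^3).$$

By (18), the $j$-th term of the sum is $O(\min\{N_j/k,k/N_j\}^{1/2})$. Fix $\xi_0>0$. Along the sequence $kR=N_j/\xi_0$ only one term survives, and the sum tends to

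$$\frac1{\xi_0}\int\big[m_\infty(\xi+\xi_0)-m_\infty(\xi)\big]^2d\xi,\qquad m_\infty(\xi)=\frac1{1+\sqrt{\xi^2-1-i0}} .$$

As $\xi_0\to\infty$ the integral tends to $2\int m_\infty^2$. This has a positive imaginary part, since $\operatorname{Im}m_\infty^2$ is positive for $|\xi|<1$ and zero elsewhere.

Fix a large $\xi_0$ and then a small $\epsilon$. Along the sequence, $\operatorname{Im}\mathcal D$ has a positive lower limit, and it varies by $o(1)$ over the $z$-interval. There are no jumps, and no passages contribute if $\operatorname{supp}\hat\rho\subset(-\ell_{\min},\ell_{\min})$. By (20), (22) and (24), Result 2(a) follows.

### 5.2 A peak without a periodic orbit

Let the discs $D$ and $D'$ realize the gap $\ell_{\min}$, and put $\ell(x)=2\operatorname{dist}(x,D')$ for $x\in\partial D$. Choose $x_0$ close to the end of the gap, with $\ell'(x_0)\ne0$, such that $t_0=\ell(x_0)$ is not the length of a periodic orbit or of a lattice vector. Let $\hat\rho$ be supported close to $\pm t_0$, with $\hat\rho(t_0)=1$.

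For $x$ in a small arc about $x_0$, only one trajectory returns to $x$ with a length in $\operatorname{supp}\hat\rho$. Indeed, a single flight would have the length of a lattice vector, and three flights are too long. Two flights must both be nearly minimal, so the trajectory is the normal bounce from $D'$.

Let $\mathcal N(k;\beta)$ denote the left side of (8). The $j$-th $z$-derivatives of $\bar N$ and, by (13) and (22), of $n_D$ are $O(k^{2-j/3})$. Since $\hat\rho$ vanishes near $0$, their averages are negligible. Thus $\mathcal N=\pi^{-1}\operatorname{Im}\langle Z\rangle$ for every measurable $V$ with $|V|\le1/2$.

Because $\|A\|_{HS}^2=O(k)$, the first two derivatives of $Z$ in a direction $f$ are bounded by

$$C_1k\|f\|_\infty\qquad\text{and}\qquad C_1k\|f\|_\infty^2, \tag{42}$$

with $C_1$ independent of $V$.

Now fix a smooth $\beta$. By section 4.1, only the normal bounce contributes to $\langle Y\rangle$ on our arc. It is far from grazing. There $B$ and $B^t$ are semiclassical pseudodifferential operators with principal symbol $(1+mV)^{-1}$, of modulus at least $2/3$. The reflection from $D'$ has modulus one. The stationary phase calculation of section 4.4 gives

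$$\pi^{-1}\operatorname{Im}\langle Y\rangle=k^{1/2}\operatorname{Re}\big[c(x)e^{ik\ell(x)}\big]+o(k^{1/2}),$$

where $c$ is smooth and $|c|$ has a positive lower bound independent of $\beta$.

Let $\chi\ge0$ be a fixed bump function on the arc, and put

$$f=\epsilon k^{-a}\chi(x)\cos\big(k\ell(x)+\arg c(x)\big).$$

For large $k$, equations (38) and (42) give

$$\mathcal N(k;\beta+f)-\mathcal N(k;\beta-f)\ge3c_1\epsilon k^{1/2-a}-C_2\epsilon^2k^{1-2a},$$

with $c_1>0$ and $C_2$ independent of $\beta$. Since $a\ge1/2$, a small fixed $\epsilon$ ensures that $|\mathcal N(k;\beta\pm f)|\ge c_1\epsilon k^{1/2-a}$ for one of the two signs.

Starting from $\beta=1$, we add such terms $\pm f_j$ successively, at wave numbers $k_j$ with $k_{j+1}\ge k_j^6$. Each $k_j$ is chosen large enough for the smooth function already constructed. Then $\|f_j\|_\infty\le Ck_j^{-a}$ and $\|f_j'\|_\infty\le Ck_j^{1-a}$, so the lacunary sum belongs to $C^a$. By (42), the later terms change $\mathcal N(k_j;\beta)$ by $O(k_j^{-2})$. This proves Result 2(b).

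## 6 Discussion

The two parts of the spectrum have the same threshold for different reasons. A Hölder function can fluctuate by $k^{-a}$ within one wavelength. In the smooth part these fluctuations enter quadratically, on about $k$ independent pieces of the boundary, which gives $k^{1-2a}$. In the oscillatory part they can act as a grating that closes a family of non-periodic loops. A family is stronger than an isolated orbit by $k^{1/2}$, which gives $k^{1/2-a}$.

This matters for the diagnostic method of [1], in which $\kappa$ is changed on a segment of the boundary in order to select the orbits that visit it. In the billiards treated here, Result 1 shows that the sharp ends of the segment produce no additional orbit peaks at leading order. They shift the mean staircase by (5), and they change the amplitude of any orbit that hits them.

A single reflection at a jump gives the mean of the two phase factors. For several reflections the weights depend on the stability of the orbit. As an example, consider the orbit across a gap $\ell$ between two discs of radius $R$, with a jump at both ends. Equations (7) and (41) give

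$$W(+,+)=W(-,-)=\frac14-\frac1{2\pi}\arcsin\frac R{R+\ell},\qquad W(+,-)=W(-,+)=\frac12-W(+,+).$$

Some limits of the results should be stated. The oscillatory part has been proved only for circular scatterers on a torus, for a fixed range of lengths, and away from tangent orbits. The ratio $\sup\beta/\inf\beta$ is arbitrary but fixed. The value $-1/16$ of an exact Neumann–Dirichlet junction is therefore a check on (5), and not a case covered by the proof. Corners have not been treated.

## A Evaluation of the Jump Term

We compute (29) with $\lambda_0$ in place of $\lambda$. First let $s$ be real and $\kappa_\pm<s$. By scaling we may take $s=1$. Then $\check g=\check g_--\check g_+$, where $g_\pm=\log(\lambda_0+\cos\omega_\pm)$.

For $t>0$, wrap the Fourier integral around the cut $\xi=i\cosh v$ and integrate by parts:

$$t\,\check g_\pm(t)=-\frac1\pi\int_0^\infty e^{-t\cosh v}\operatorname{Re}\frac1{\cosh(v+i\omega_\pm)}\,dv=-\frac1\pi\int_0^\infty K_{i\tau}(t)\,\frac{\cosh\omega_\pm\tau}{\cosh(\pi\tau/2)}\,d\tau .$$

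The second equality is Parseval's identity for the cosine transform. The Kontorovich–Lebedev transform satisfies

$$\int_0^\infty\Big|\int_0^\infty K_{i\tau}(t)f(\tau)\,d\tau\Big|^2\frac{dt}t=\int_0^\infty\frac{\pi^2|f(\tau)|^2}{2\tau\sinh\pi\tau}\,d\tau .$$

Hence $\frac12\int_0^\infty t\check g^2dt$ equals the integral $J$ in (9).

Both $J$ and the double integral (29) over $\mathcal C$ are analytic in $\kappa_\pm$ and $s$. The identity therefore extends to all $\kappa_\pm>0$ and to $s=-iz$. There $\omega_\pm=\pi/2-iu_\pm$, and

$$\frac{\cosh\omega_\pm\tau}{\cosh(\pi\tau/2)}=\cos u_\pm\tau-i\tanh\frac{\pi\tau}2\,\sin u_\pm\tau .$$

It follows that

$$-\frac1\pi\operatorname{Im}J=\frac1{8\pi}\int_0^\infty\frac{\sin2u_-\tau+\sin2u_+\tau-2\sin(u_-+u_+)\tau}{\tau\cosh^2(\pi\tau/2)}\,d\tau .$$

Finally, $\int_0^\infty\cos(w\tau)\cosh^{-2}(\pi\tau/2)\,d\tau=2w/(\pi\sinh w)$. Integrating this identity in $w$ gives (5).

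## B Fresnel Integrals with Amplitudes of Finite $p$-Variation

Let $G$ be a positive definite $n\times n$ matrix and let $1\le p<2$. Let the functions $f_j$ have compact support, with uniformly bounded supremum and $p$-variation. Suppose that, along a sequence, $f_j(\xi)\to f_j^\pm$ for $\pm\xi>0$. We show that

$$\frac{\sqrt{\det G}}{(2\pi i)^{n/2}}\int e^{i\xi\cdot G\xi/2}\prod_jf_j(\xi_j)\,d^n\xi\ \longrightarrow\ \sum_\sigma W(\sigma)\prod_jf_j^{\sigma_j}, \tag{43}$$

with $W$ as in (7).

Insert a smooth dyadic partition of unity in each variable $(G\xi)_j$. Its pieces are labelled by $\mu_j=1,2,4,\dots$, with $|(G\xi)_j|\asymp\mu_j$, or $|(G\xi)_j|\le2$ if $\mu_j=1$. We claim that the piece $I_\mu$ of the integral satisfies

$$|I_\mu|\le C\prod_j\mu_j^{1-2/p}. \tag{44}$$

For $\mu_j>1$ let $\bar f_j$ be the moving average of $f_j$ over a length $1/\mu_j$. By (11), the function

$$g_j=|f_j-\bar f_j|+|\bar f_j'|/\mu_j$$

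has $L^p$ norm $O(\mu_j^{-1/p})$. In the term containing $\bar f_j$, integrate by parts in $\xi_j$. Integrate by parts a second time if the derivative falls on the smooth factors. Each integration gains a factor $1/\mu_j$. Thus

$$|I_\mu|\le C\int_{\Pi_\mu}\prod_j\big(g_j(\xi_j)+\mu_j^{-2}\big)\,d^n\xi,\qquad\Pi_\mu=\{\xi:|(G\xi)_j|\le2\mu_j\text{ for all }j\},$$

where $g_j=0$ if $\mu_j=1$.

Expand the product, and let $\mathcal J$ be the set of indices for which $g_j$ is chosen. All principal minors of $G$ are non-zero. Hence the sections of $\Pi_\mu$ with $\xi_j$ fixed for $j\in\mathcal J$ have measure $O(\prod_{j\notin\mathcal J}\mu_j)$. Hölder's inequality on $\Pi_\mu$ bounds the corresponding term by

$$C\prod_{j\in\mathcal J}\mu_j^{1-2/p}\prod_{j\notin\mathcal J}\mu_j^{-1}.$$

This proves (44).

Since $p<2$, the bound (44) is summable, and we may pass to the limit in each piece separately. The same bound holds, uniformly in $0<\epsilon\le1$, if a factor $e^{-\epsilon\,\xi\cdot G\xi/2}$ is inserted. The limit of the integral in (43) is therefore

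$$\lim_{\epsilon\to0}\ \sum_\sigma\prod_jf_j^{\sigma_j}\int_{\sigma_j\xi_j>0\ \forall j}e^{-(\epsilon-i)\xi\cdot G\xi/2}\,d^n\xi .$$

An orthant is invariant under dilations, so each of these integrals is $(\epsilon-i)^{-n/2}$ times the real Gaussian integral over the same orthant. This gives (43).

## References

[1] M. Sieber, H. Primack, U. Smilansky, I. Ussishkin and H. Schanz, J. Phys. A **28** (1995) 5041; arXiv:chao-dyn/9502015.

[2] R. Balian and C. Bloch, Ann. Phys. **60** (1970) 401.

[3] V. Guillemin and R. Melrose, Adv. Math. **32** (1979) 204.

[4] V. Ivrii, Funct. Anal. Appl. **14** (1980) 98.

[5] V. Petkov and L. Stoyanov, *Geometry of the Generalized Geodesic Flow and Inverse Spectral Problems*, 2nd ed. (Wiley, 2017).

[6] R. L. Frank and L. Geisinger, *Semi-classical analysis of the Laplace operator with Robin boundary conditions*, arXiv:1208.2327.

[7] M. Baur and S. Larson, *Robin counting functions on cuboids in the critical scaling regime*, arXiv:2609.02297.

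[8] R. L. Frank and S. Larson, *Spectral asymptotics for Robin Laplacians on Lipschitz sets*, arXiv:2410.22238.

[9] G. Grubb, *Spectral asymptotics for Robin problems with a discontinuous coefficient*, arXiv:1009.0997.

[10] M. Nursultanov, J. Rowlett and D. Sher, *The heat kernel on curvilinear polygonal domains in surfaces*, arXiv:1905.00259.

[11] J. S. Dowker, *The hybrid spectral problem and Robin boundary conditions*, arXiv:math/0409442.

[12] M. V. Berry, Ann. Phys. **131** (1981) 163.

[13] A. Wirzba, Phys. Rep. **309** (1999) 1.

[14] M. Kac, Duke Math. J. **21** (1954) 501; A. Böttcher and B. Silbermann, *Analysis of Toeplitz Operators*, 2nd ed. (Springer, 2006), chapter 10.

[15] A. Laptev and Yu. Safarov, J. Funct. Anal. **138** (1996) 544.

[16] S. Jaffard, Ann. Inst. H. Poincaré Anal. Non Linéaire **7** (1990) 461.

[17] L. C. Young, Acta Math. **67** (1936) 251.

[18] E. Bogomolny, N. Pavloff and C. Schmit, *Diffractive corrections in the trace formula for polygonal billiards*, arXiv:chao-dyn/9910037.

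[19] F. W. J. Olver, Phil. Trans. R. Soc. A **247** (1954) 328; G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed. (Cambridge, 1944).

[20] D. Burghelea, L. Friedlander and T. Kappeler, J. Funct. Anal. **107** (1992) 34.

[21] E. Bogomolny, Nonlinearity **5** (1992) 805.

[22] S. V. Bolotin and D. V. Treschev, Russian Math. Surveys **65** (2010) 191.
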